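\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\textbf{Finite-state self-similar actions of nilpotent, polycyclic and arithmetic groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\srL}{\mathscr{L}}
\newcommand{\srU}{\mathscr{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\phiL}{\widehat{\phi}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Bondarenko and Kravchenko determined which surjective virtual endomorphisms of a finitely generated
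torsion-free nilpotent group give finite-state self-similar actions. We solve this problem without the
surjectivity assumption. Their condition on the Jordan normal form is then no longer sufficient, and we
find the missing arithmetic condition. We also show that for level-transitive actions the Jordan condition
is the exact criterion for all finitely generated Zariski connected subgroups of $GL_n(\Z)$ and all
virtual endomorphisms induced by conjugation. Finally, we answer a question of Kapovich: the self-similar
actions of arithmetic lattices defined by commensurators are never finite-state. Irreducible lattices in
real semisimple groups of higher rank, such as $SL_n(\Z)$ for $n\geq 3$, cannot be generated by a finite
automaton at all.\\

\noindent \textbf{Mathematics Subject Classification 2020}: 20E08, 20F65, 20F18, 22E40

\vspace{0.1cm}\noindent \textbf{Keywords}: self-similar action, finite-state action, automaton group,
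nilpotent group, polycyclic group, arithmetic lattice
\end{abstract}

\section{Introduction}

Let $X$ be a finite alphabet and $X^*$ the rooted tree of words over $X$. A faithful action of a group $G$
on this tree is \textit{self-similar} if to every $g\in G$ and every word $v$ there corresponds an element
$g|_v\in G$, the \textit{state} of $g$ at $v$, such that $g(vw)=g(v)\,g|_v(w)$ for all words $w$. The
action is \textit{finite-state} if each element has only finitely many states. The groups generated by
finite automata are exactly the finitely generated groups that admit such an action.

Actions that are transitive on $X$ have an algebraic description (see \cite[Chapter~2]{Nek}). Fix a letter
$x_1$ and let $H$ be its stabilizer. The map $\phi(g)=g|_{x_1}$ is a \textit{virtual endomorphism}, that
is, a homomorphism $\phi:H\to G$ defined on a subgroup of finite index. There are elements $q_x,h_x\in G$,
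with $q_{x_1}=h_{x_1}=e$, such that the $q_x$ represent the cosets of $H$ and
\begin{equation}\label{eq_action}
g(x)=y,\qquad g|_x=h_y^{-1}\,\phi(q_y^{-1}gq_x)\,h_x\qquad\mbox{whenever } gq_x\in q_yH.
\end{equation}
Conversely, any such data define an action, which we call an \textit{action with virtual endomorphism
$\phi$}. Its kernel is the \textit{core} of $\phi$, the largest normal subgroup of $G$ that lies in $H$
and is mapped into itself by $\phi$. The transversal $D=\{q_x\}$ is called a \textit{digit set}; our digit
sets always contain $e$. If all $h_x$ are trivial, the action is denoted by $(G,\phi,D)$. For surjective
$\phi$ the action is called \textit{self-replicating}, and in this case the $h_x$ can be absorbed into the
digits. We call $\phi$ \textit{level-transitive} if $[G:\Dom\phi^k]=[G:H]^k$ for all $k$, which means that
the actions (\ref{eq_action}) are transitive on every level of the tree. Every surjective virtual
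endomorphism is level-transitive.

Nekrashevych and Sidki \cite{NS} proved that a self-replicating action of $\Z^n$ is finite-state precisely
when $\phi$ has spectral radius less than $1$. Bondarenko and Kravchenko \cite{BK} treated a finitely
generated torsion-free nilpotent group $G$. If the core is trivial, $\phi$ extends to an automorphism of
the Mal'cev completion $L$ of $G$, with differential $\phiL$. Consider the following condition on a linear
operator:
\begin{itemize}
\item[(J)] every eigenvalue either has modulus less than $1$ or is a root of unity, and the Jordan cells
of the roots of unity have size $1$.
\end{itemize}
It is proved in \cite{BK} that for \emph{surjective} $\phi$ a finite-state action exists if and only if
$\phiL$ satisfies (J), and that all actions are finite-state if and only if $\phiL$ has spectral radius
less than $1$. Other work on self-similar nilpotent groups includes the paper of Berlatto and Sidki
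\cite{BS} and the description by Mathieu \cite{Mat} of the groups with level-transitive actions, where
finite-stateness is not required. For lattices in semisimple groups, Kapovich \cite{Kap} constructed
faithful self-similar actions from elements of the commensurator and asked whether they can ever be
finite-state \cite[Question~17]{Kap}.

In this paper we remove the surjectivity assumption from the results of \cite{BK}, extend them beyond
nilpotent groups, and answer Kapovich's question.

Condition (J) says that for some $m\geq1$ the sequence $\phiL^{\,mk}$ converges as $k\to\infty$. In that
case $\pi(g)=\lim_k\phi^{mk}(g)$ is a retraction of $L$ onto the fixed subgroup of $\phi^m$. Put $\ol
G=\pi(G)$ and $\ol H=\pi(H)$. For a subgroup $E$ of $\ol G$ let
\[
K(E)=E\cap\phi(E)\cap\dots\cap\phi^{m-1}(E)
\]
be its largest $\phi$-invariant subgroup. We write $Z(\ol G)$ for the center of $\ol G$.

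\begin{theorem}\label{thm_nilp}
Let $G$ be a finitely generated torsion-free nilpotent group and $\phi:H\to G$ any virtual endomorphism
with trivial core.
\begin{itemize}
\item[(a)] There is a finite-state action with virtual endomorphism $\phi$ if and only if $\phiL$
satisfies {\rm(J)} and $\ol G=K(\ol G)\,Z(\ol G)$.
\item[(b)] There is a digit set $D$ such that $(G,\phi,D)$ is finite-state if and only if $\phiL$
satisfies {\rm(J)} and $\ol G=K(\ol H)\,Z(\ol G)$.
\end{itemize}
\end{theorem}

For surjective $\phi$ satisfying (J) one has $K(\ol H)=\ol G$, and we recover the main theorem of
\cite{BK}. In general neither equality follows from (J), and the two are not equivalent (see
Section~\ref{Section_Examples}).

Now let $G$ be a subgroup of $GL_n(\Z)$ with Zariski closure $L$. We say that $G$ is \textit{Zariski
connected} if $L$ is connected; every $G$ has such a subgroup of finite index. A virtual endomorphism is
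\textit{linear} if $\phi(g)=t^{-1}gt$ for some $t\in GL_n(\Q)$, and then $\phiL$ denotes the induced
automorphism of the Lie algebra $\srL$ of $L$. This setting contains all injective virtual endomorphisms
of torsion-free polycyclic groups with connected algebraic hull (see Section~\ref{Section_Prelim}). It
also contains groups such as $\Z^n\rtimes SL_n(\Z)$, and $G$ need not be a lattice in $L(\R)$.

\begin{theorem}\label{thm_linear}
Let $G<GL_n(\Z)$ be finitely generated and Zariski connected, and let $\phi$ be a linear virtual
endomorphism with trivial core. If some action with virtual endomorphism $\phi$ is finite-state, then
$\phiL$ satisfies {\rm(J)}. Conversely, if $\phiL$ satisfies {\rm(J)} and $\phi$ is level-transitive, then
$(G,\phi,D)$ is finite-state for some digit set $D$.
\end{theorem}

\begin{theorem}\label{thm_all}
Let $G$ and $\phi$ be as in Theorem~\ref{thm_nilp} or Theorem~\ref{thm_linear}, with $\phi$ not
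necessarily level-transitive. The following are equivalent:
\begin{itemize}
\item[(a)] every action with virtual endomorphism $\phi$ is finite-state;
\item[(b)] the action $(G,\phi,D)$ is finite-state for every digit set $D$;
\item[(c)] the spectral radius of $\phiL$ is less than $1$.
\end{itemize}
\end{theorem}

These results determine which torsion-free nilpotent groups are generated by a finite automaton acting
transitively on its alphabet.

\begin{corollary}\label{cor_grading}
For a finitely generated torsion-free nilpotent group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has a finite-state self-similar action that is transitive on the alphabet;
\item[(b)] $G$ has a finite-state self-replicating action;
\item[(c)] the rational Lie algebra of $G$ has a grading $\bigoplus_{i\geq0}\srL_i$ such that $\srL_0$
contains no non-zero central element.
\end{itemize}
\end{corollary}

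The gradings in (c) are the non-negative special gradings of \cite{Mat}. The passage from a grading to an
endomorphism of $G$ is known (see \cite{Cor,Der}), and the new implication is (a)$\Rightarrow$(c).

\begin{theorem}\label{thm_lattice}
Let $\fs\neq0$ be a real semisimple Lie algebra without compact ideals, and let $\rho:G\to\Aut(\fs)$ be a
homomorphism with finite kernel whose image is a lattice.
\begin{itemize}
\item[(a)] Let $\phi:H\to G$ be a virtual endomorphism with trivial core such that
$\rho(\phi(g))=t^{-1}\rho(g)t$ for some $t\in\Aut(\fs)$. Then no action with virtual endomorphism $\phi$
is finite-state.
\item[(b)] If the lattice is irreducible and $\fs$ has real rank at least $2$, then $G$ has no faithful
finite-state self-similar action, transitive on the alphabet or not.
\end{itemize}
\end{theorem}

Part (a) is the negative answer to Kapovich's question; one example in $PSL_2(\Z)$ had been computed by
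\v{S}uni\'c (see \cite{Kap}). By part (b), the groups $SL_n(\Z)$ and $GL_n(\Z)$ with $n\geq3$ are not
generated by finite automata. They do embed in such groups: Brunner and Sidki \cite{BrS} realized
$\Z^n\rtimes GL_n(\Z)$ by a finite automaton, but there the subgroup $GL_n(\Z)$ is not closed under taking
states. The theorem also contrasts with the automata that Glasner and Mozes \cite{GM} built from lattices
over non-archimedean fields.

The averaging of states used below goes back to \cite{NS}. Two further ideas come from \cite{BK}: digits
are chosen in the contracted subgroup, and Jordan cells are detected by elements that lie in the domain of
every power of $\phi$. We do not treat disconnected Zariski closures, and if $G$ is not nilpotent and
$\phi$ is not level-transitive, we prove only that (J) is necessary. Actions with several orbits on $X$
are covered only by Theorem~\ref{thm_lattice}(b).

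\section{Preliminary information about linear groups}\label{Section_Prelim}

We use the standard theory of linear algebraic groups in characteristic zero \cite{Bor}. Recall that a
unipotent subgroup of $GL_n(\Z)$ is finitely generated and is cocompact in the group of real points of its
Zariski closure, which is connected \cite[Chapter~II]{Rag}.

\vspace{0.2cm}\textbf{Linear virtual endomorphisms.} Let $G$ and $\phi(g)=t^{-1}gt$ be as in
Theorem~\ref{thm_linear}. Every subgroup of finite index in $G$ is Zariski dense in $L$, so $t$ normalizes
$L$. Given an action (\ref{eq_action}), put
\[
a_x=q_xth_x=p_xt,\qquad\mbox{where } p_x=q_x\phi^{-1}(h_x)\in L(\Q).
\]
For a word $v$ let $a_v$ be the product of the matrices $a_x$ over its letters, from left to right. Then
\begin{equation}\label{eq_states}
g|_x=\phi(p_{g(x)}^{-1}\,g\,p_x),\qquad g|_v=a_{g(v)}^{-1}\,g\,a_v .
\end{equation}
We write $\phi_v(u)=a_v^{-1}ua_v$. Thus $\phi_{x_1}=\phi$, and $\phi_v(g)=g|_v$ for $g$ in the stabilizer
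$St(v)$.

\vspace{0.2cm}\textbf{Nilpotent and polycyclic groups.} A torsion-free polycyclic group $G$ has an
\textit{algebraic hull} (see \cite[Chapter~IV]{Rag} and \cite[Appendix~A]{Bau}). This is a $\Q$-group $L$
such that $G<L(\Q)$ is Zariski dense, a subgroup of finite index in $G$ lies in $L(\Z)$, and the unipotent
radical $U$ contains its centralizer and has dimension equal to the Hirsch length of $G$. Isomorphisms of
groups extend to $\Q$-isomorphisms of their hulls.

Suppose that $L$ is connected and $\phi$ is injective. Then $L$ is also the hull of the finite index
subgroups $H$ and $\phi(H)$, so $\phi$ extends to $L$. We have $L=U\rtimes T$, where the torus $T$ acts
faithfully on $U$, so $L$ embeds in the linear $\Q$-group $U\rtimes\Aut(U)$. Since $\phi(T)$ is conjugate
to $T$ under $U(\Q)$, the map $\phi$ is conjugation by a rational point of this larger group. In a
faithful rational representation of the latter $G$ preserves a lattice. Hence $\phi$ is linear.

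If $G$ is nilpotent, then $L=U$ and $L(\R)$ is the Mal'cev completion. A virtual endomorphism with trivial
core is then injective, because a non-trivial kernel would meet $Z(H)\leq Z(G)$. So in
Theorem~\ref{thm_nilp} we may assume that $G$ is a unipotent subgroup of $GL_n(\Z)$ and $\phi$ is linear.

\vspace{0.2cm}\textbf{The enveloping algebra.} Let $V$ be the $\Q$-span of $G$ in the matrix algebra, and
let $I$ be the radical of $V$, its largest nilpotent ideal. Since $L$ is connected, $V$ contains $L(\Q)$
and is generated as an associative algebra by $1$ and the rational points of $\srL$. Therefore the
eigenvalues of $\phi_v$ on $V$ are products of its eigenvalues on $\srL$, and $\phi_v$ satisfies (J) on
$V$ if and only if it does so on $\srL$.

Suppose that $\phiL$ satisfies (J). Then $\pi=\lim_k\phi^{mk}$ is an algebra endomorphism of $V$ that
commutes with $\phi$. It is the projection onto $V_0=\ker(\phi^m-1)$ along the ideal $V_c=(\phi^m-1)V$.
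Every matrix in $V_c$ has conjugates tending to $0$ and so is nilpotent; hence $V_c\subset I$. We write
$\ol u=\pi(u)$.

\vspace{0.2cm}\textbf{Semisimple groups.} Let $\fs$ be a real semisimple Lie algebra without compact
ideals and $S$ the identity component of $\Aut(\fs)$. The group $\Aut(\fs)$ acts properly and
isometrically on the symmetric space $Y$ of $S$. Let $\partial Y$ be the visual boundary. We need two
facts.
\begin{itemize}
\item[(F)] A Zariski dense subgroup of $S$ preserves no probability measure on $\partial Y$.
\item[(R)] Let $\Gamma<S$ be an irreducible lattice and let $S$ have real rank at least $2$. A
homomorphism $\Gamma\to S$ with infinite discrete image is conjugation by an element of $\Aut(\fs)$.
\end{itemize}
Fact (F) is a form of Furstenberg's lemma. Passing from boundary points to their stabilizers, an invariant
measure would give one on $S/P$ for some proper parabolic subgroup $P$. The stabilizer of a probability
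measure on a real projective space is algebraic \cite[\S3.2]{Zim}, whereas $S$ preserves no probability
measure on $S/P$. In (R) the homomorphism is injective by the normal subgroup theorem \cite{Mar}, its
image is a lattice by \cite{Pra}, and strong rigidity \cite{Mar} applies.

\section{Proof of Theorems~\ref{thm_nilp}, \ref{thm_linear} and \ref{thm_all}}

We keep the notation of the previous section and begin with the construction of finite-state actions.

\begin{lemma}\label{lem_bounded}
Suppose that $\phiL$ satisfies {\rm(J)} and that $p_x\in 1+I$ for all $x$. If the set $\{\ol{g|_v}:v\in
X^*\}$ is finite for every $g\in G$, then the action is finite-state.
\end{lemma}
\begin{proof}
The linear maps $\Phi_{x,y}(u)=\phi(p_y^{-1}up_x)$ preserve the ideals $W_i=V_c\cap I^i$, $i\geq0$. On
$W_i/W_{i+1}$ they all act as $\phi$, with spectral radius less than $1$. Split the filtration, take on
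each quotient a norm that $\phi$ strictly contracts, and add these norms with rapidly decreasing weights.
This gives a norm on $V_c\otimes\R$ in which all $\Phi_{x,y}$ are strict contractions. The vectors
$c_v=g|_v-\ol{g|_v}\in V_c$ satisfy
\[
c_{vx}=\Phi_{x,y}(c_v)+\bigl(\Phi_{x,y}(\ol{g|_v})-\ol{g|_{vx}}\bigr),\qquad y=g|_v(x),
\]
and the term in brackets takes finitely many values. Hence the $c_v$ are bounded, and the states of $g$
form a bounded set of integer matrices.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm_linear}]
Level-transitivity gives $G=\phi^m(\Dom\phi^m)\,H$. Since $\pi\phi^m=\pi$ and $\Dom\phi^m\leq H$, we get
$\ol G=\ol H$. So we can choose all digits with $\ol{q_x}=1$. Then $q_x\in1+I$ and
$\ol{g|_v}=\phi^{|v|}(\ol g)$. As $\phi$ has finite order on $V_0$, Lemma~\ref{lem_bounded} applies.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm_nilp}]
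Put $E=\ol G\cap\phi^{-1}(\ol G)$ in case (a) and $E=\ol H$ in case (b). In both cases $E$ has finite
index in $\ol G$, we have $\phi(E)\leq\ol G$, and the assumption reads $\ol G=KZ$ with $K=K(E)$ and
$Z=Z(\ol G)$. In particular, all subgroups of $\ol G$ that contain $K$ are normal. Define
\[
M_0=\ol G,\qquad M_{i+1}=\phi(M_i\cap E)=\phi(E)\cap\dots\cap\phi^{i+1}(E).
\]
These subgroups decrease to $M_m=K$, and $M_i=K(M_i\cap Z)$. For $0\leq i<m$ we can therefore choose a
transversal $D_i\subset M_i\cap Z$ of $M_{i+1}E$ in $M_iE$ that contains $1$. The set $\ol D=D_0D_1\cdots
D_{m-1}$ is a central transversal of $E$ in $\ol G$, with the property
\begin{equation}\label{eq_adapted}
c,c'\in\ol D,\quad c^{-1}c'\in M_iE\quad\Longrightarrow\quad c^{-1}c'\in M_i .
\end{equation}
Indeed, the factors of $c$ and $c'$ in $D_0,\dots,D_{i-1}$ must coincide, and the other factors lie in
$M_i$.

We choose the action so that $\ol{p_x}\in\ol D$ for all $x$. In case (b), every coset of $H$ contains a
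digit with image in $\ol D$. In case (a), take any digit set, write $\ol{q_x}=c_xu_x$ with $c_x\in\ol D$
and $u_x\in E$, and choose $h_x\in G$ with $\ol{h_x}=\phi(u_x)^{-1}$ (and $h_{x_1}=e$). In both cases, for
$y=g(x)$ we have
\[
\ol g\,\ol{p_y}^{-1}\ol{p_x}=\phi^{-1}(\ol{g|_x})\in E .
\]
If $\ol g\in M_i$, then (\ref{eq_adapted}) shows that this element lies in $M_i\cap E$, so $\ol{g|_x}\in
M_{i+1}$. If $\ol g\in K$, then $\ol{p_y}=\ol{p_x}$ and $\ol{g|_x}=\phi(\ol g)\in K$. Thus, from level $m$
on, the images of the states of any element run through finitely many orbits of $\phi$ in $K$, and these
orbits are finite. Since $L$ is unipotent, $p_x\in1+I$, and Lemma~\ref{lem_bounded} applies.
\end{proof}

We turn to necessity. The next proposition deals with the semisimple part of $L$. It holds for any group
$G$ and uses neither transitivity nor faithfulness of the action.

\begin{proposition}\label{prop_semisimple}
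Let $G$ have a finite-state action on $X^*$. Let $\fs$ be a real semisimple Lie algebra without compact
ideals and $\rho:G\to\Aut(\fs)$ a homomorphism with discrete image such that $\rho(G)\cap S$ is Zariski
dense in $S$. Suppose that elements $b_x\in\Aut(\fs)$ satisfy
\begin{equation}\label{eq_bx}
\rho(g)\,b_x=b_{g(x)}\,\rho(g|_x)\qquad\mbox{for all } g\in G,\ x\in X.
\end{equation}
Then the $b_x$ generate a finite group, and $\rho(G)$ has finite index in $\langle\rho(G),b_x\ (x\in
X)\rangle$.
\end{proposition}
\begin{proof}
Let $C$ be the closed subgroup generated by the $b_x$, and suppose that it is not compact. Let $\mu_k$ be
the distribution of the product $b_v$ for a uniformly random $v\in X^k$, and put
$\nu_N=\frac1N\sum_{k<N}\mu_k$. We first recall why $\nu_N(Q)\to0$ for every compact $Q\subset C$. Let
$\lambda$ be the left regular representation of $C$ and $P=|X|^{-1}\sum_x\lambda(b_x)$. By strict
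convexity, a vector fixed by $P$ is fixed by $C$, and so it is zero. The mean ergodic theorem shows that
$\frac1N\sum_{k<N}P^k\to0$ strongly. It remains to choose non-negative $f_1,f_2\in L^2(C)$ with
$\langle\lambda(b)f_1,f_2\rangle\geq1$ for all $b\in Q$.

Fix $o\in Y$ and let $\nu$ be a weak limit point of the measures $\nu_N\cdot o$ on the compact space
$Y\cup\partial Y$. By the previous paragraph $\nu$ is supported on $\partial Y$. For a fixed $g\in G$ the
distances
\[
d(\rho(g)b_vo,\,b_{g(v)}o)=d(\rho(g|_v)o,\,o)
\]
are bounded, because the action is finite-state. Hence, for every continuous function $f$ on
$Y\cup\partial Y$, the difference $f(\rho(g)b_vo)-f(b_{g(v)}o)$ tends to $0$ as $b_v$ leaves compact sets.
Since $g$ permutes each $X^k$, the measure $\nu$ is invariant under $\rho(g)$. This contradicts (F).

So $C$ is compact, and we may assume that it fixes $o$. The orbit $O=\rho(G)o$ has finite intersection
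with every ball. By (\ref{eq_bx}) we have $b_x^{-1}\rho(g)^{-1}o=\rho(g|_x)^{-1}o$, so $b_x^{-1}O\subset
O$. As $b_x$ preserves the balls centered at $o$, it follows that $b_xO=O$. Let $\Lambda$ be the setwise
stabilizer of $O$ in $\Aut(\fs)$. Its identity component fixes $O$ pointwise and is therefore compact. The
Lie algebra of this component is normalized by $\rho(G)$, so it is a compact ideal of $\fs$, that is,
zero. Thus $\Lambda$ is discrete. The stabilizer $\Lambda_o$ is finite and contains the $b_x$, and
$\Lambda=\rho(G)\Lambda_o$.
\end{proof}

The eigenvalues on the unipotent part will be controlled by an invariant polytope.

\begin{lemma}\label{lem_polytope}
Let $G$ have a finite-state action, and let $B\leq G$ be a finitely generated subgroup closed under taking
states. Let $B_0$ be a normal subgroup of finite index in $B$ and $\theta:B_0\to W$ a homomorphism whose
image spans the real vector space $W$. Let $w$ be a word and $\psi$ a linear operator on $W$ such that
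$\theta(h|_w)=\psi(\theta(h))$ whenever $h\in B_0\cap St(w)$ and $h|_w\in B_0$. Then every eigenvalue of
$\psi$ has modulus less than $1$ or is a root of unity.
\end{lemma}
\begin{proof}
Choose a finite symmetric generating set $\Sigma$ of $B$ that is closed under taking states. Let $P$ be
the convex hull of the vectors $\frac1k\theta(b^{-1}ub)$, where $b\in B$ and $u\in B_0$ is a product of
$k\geq1$ elements of $\Sigma$. If $k>[B:B_0]$, then $u=\alpha\beta\gamma$, where $\beta$ is a non-empty
proper subword that lies in $B_0$. In this case
\[
\theta(b^{-1}ub)=\theta(b^{-1}\alpha\gamma b)+\theta\bigl((\gamma b)^{-1}\beta(\gamma b)\bigr).
\]
So the values $k\leq[B:B_0]$ suffice. Since $\theta(b^{-1}ub)$ depends only on $u$ and the coset $bB_0$,
the set $P$ is a polytope. It spans $W$.

For $h=b^{-1}ub$ as above, choose $j\geq1$ such that $h^j$ fixes $w$ and $h^j|_w\in B_0$. Then
$h^j|_w=(b|_w)^{-1}\,(u^j|_{b(w)})\,b|_w$, and $u^j|_{b(w)}\in B_0$ is a product of $jk$ elements of
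$\Sigma$. Therefore $\psi(\frac1k\theta(h))=\frac1{jk}\theta(h^j|_w)\in P$, and $\psi(P)\subset P$.
Writing the image of each vertex as a convex combination of vertices, we present $\psi$ as a quotient of
the operator given by a stochastic matrix. The claim follows from the Perron--Frobenius theorem.
\end{proof}

Necessity in Theorem~\ref{thm_linear} is the case $w=x_1$ of the following statement.

\begin{proposition}\label{prop_J}
If the action {\rm(\ref{eq_states})} is finite-state, then $\phi_w$ satisfies {\rm(J)} on $\srL$ for every
non-empty word $w$.
\end{proposition}
\begin{proof}
Let $R$ be the unipotent radical of $L$, let $\tau:L\to T=L/R[L,L]$ be the maximal torus quotient, and let
$\fs$ be the quotient of $\srL$ by its solvable radical.

\vspace{0.1cm}\textit{Step 1: the reductive quotient.} The algebra $\fs$ is defined over $\Q$, and $G$
preserves a lattice in it. Hence the image of $G$ is discrete in $\Aut(\fs_\R)$, and also in $\Aut(\fs')$,
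where $\fs'$ is the sum of the non-compact simple ideals of $\fs_\R$. By
Proposition~\ref{prop_semisimple}, the matrices $a_x$ generate a finite group of automorphisms of $\fs'$.
No $\Q$-simple ideal of $\fs$ is compact, since $G$ would act on it through a finite group. The Galois
conjugates of $\fs'$ therefore span $\fs$ over $\mathbb{C}$, and a rational automorphism of $\fs$ is
determined by its restriction to $\fs'$. Thus the $a_x$ generate a finite subgroup $F$ of $\Aut(\fs)$.

By the rigidity of tori, applied to the Zariski closure of $\langle t\rangle$, some power $t^l$ acts
trivially on $T$. An operator satisfies (J) as soon as one of its positive powers does. So we may replace
$X$ by $X^l$ and $t$ by $t^l$, and assume that $t$ acts trivially on $T$. Formulas (\ref{eq_states}) still
hold with some $p_x\in L(\Q)$. Every $\phi_w$ has finite order on $\fs$ and on $T$, and hence on $L/R$.

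Let $G'\leq G$ be any subgroup closed under taking states. Let $L'$ be the identity component of its
Zariski closure and $U'$ the Zariski closure of $G'\cap R$. The map $\phi_v$ sends $G'\cap St(v)$ into
$G'$, so it preserves $L'$ and $U'$. If $\phi_v$ is trivial on $L/R$, then $g^{-1}\phi_v(g)\in G'\cap R$
for all $g\in G'\cap St(v)$. By Zariski density,
\begin{equation}\label{eq_density}
\mbox{if $\phi_v$ is trivial on $L/R$, then it is trivial on $L'/U'$.}
\end{equation}

\textit{Step 2: a large subgroup that does not drift along the torus.} Let $A<T(\Q)$ be the finitely
generated abelian group generated by $\tau(G)$ and the $\tau(p_x)$. Write $\chi$ for $\tau$ followed by
the map $A\to A\otimes\R$. Then
\[
\chi(g|_x)=\chi(g)+\chi(p_x)-\chi(p_{g(x)}),
\]
so $\chi(g)$ is the average of the vectors $\chi(g|_x)$, $x\in X$. From now on let
\[
G'=\{h\in G:\ \chi(h|_v)=\chi(h)\mbox{ for all }v\in X^*\}.
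\]
This is a subgroup closed under taking states. For $g\in G$, consider the convex hull of the finite set
$\{\chi(g|_v)\}$. If $\chi(g|_v)$ is one of its extreme points, the averaging property shows that $g|_v\in
G'$. Hence every $g$ has a state in $G'$, and $\chi(g)$ lies in the convex hull of $\chi(G')$.

The first of these statements gives $g=a_{g(v)}ha_v^{-1}$ for some word $v$ and some $h\in G'$. All three
factors normalize $L'$, so $L'$ is normal in $L$. Let $\fs_1$ be the image in $\fs$ of the Lie algebra
$\srL'$ of $L'$. Both $G'$ and $F$ act on $\fs/\fs_1$ through finite groups. By the same factorization so
does $G$, and therefore $\fs_1=\fs$. The second statement shows that $\tau(G')$ has finite index in
$\tau(G)$, so $\tau(L')=T$. Consequently $L'R=L$, and $L/L'$ is unipotent.

\vspace{0.1cm}\textit{Step 3: the eigenvalues.} Let $\mathcal E$ consist of the roots of unity and the
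complex numbers of modulus less than $1$. This set is closed under multiplication. So if an automorphism
of a nilpotent Lie algebra has its eigenvalues on the abelianization in $\mathcal E$, then all its
eigenvalues are in $\mathcal E$. We examine $\phi_w$ along the series $0\subset\srU'\subset\srL'\subset
\srL$, where $\srU'$ is the Lie algebra of $U'$.

On $\srL/\srL'$ the eigenvalues lie in $\mathcal E$ by Lemma~\ref{lem_polytope}, applied to $B=B_0=G$ and
the natural homomorphism to the abelianization of $L/L'$. On $\srL'/\srU'$ the map $\phi_w$ has finite
order by (\ref{eq_density}). For $\srU'$ consider the subgroup
\[
B=\{h\in G':\ \chi(h)=0\mbox{ and }\Ad(h)|_{\fs}\in F\}.
\]
It is closed under taking states, by (\ref{eq_states}) and the definition of $G'$. Its image in
$\Aut(\fs)\times T$ is finite, and hence so is its image in $L/R$. Thus $B_0=G'\cap R$ is a finitely
generated normal subgroup of finite index in $B$. Lemma~\ref{lem_polytope}, with the logarithm
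$\theta:B_0\to\srU'/[\srU',\srU']$, shows that the eigenvalues on $\srU'$ lie in $\mathcal E$.

\vspace{0.1cm}\textit{Step 4: the Jordan cells.} Choose a power $v$ of the word $w$ such that
$\sigma=\phi_v$ is trivial on $L/R$ and each of its eigenvalues on $V$ either equals $1$ or has modulus
less than $1$. Let $V_1$ be the generalized eigenspace of $1$ and $\varpi:V\to V_1$ the spectral
projection. It is rational and is a homomorphism of algebras. We have to show that $\sigma$ is the
identity on $V_1$.

Let $U$ be the Zariski closure of $G\cap R$. Applying (\ref{eq_density}) to the subgroup $G$ itself, we
get $\sigma(g)\in gU$ for all $g\in L$. The matrices $b$ with $b^{-1}gb\in gU$ for all $g\in L$ form an
algebraic group. It contains $a_v$, and hence the semisimple part $s$ of $a_v$. The set $gU$ is closed in
the space of matrices, so $\varpi(g)=\lim_k s^{-k}gs^k\in gU$. Therefore
\begin{equation}\label{eq_denominators}
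g^{-1}\sigma^k(\varpi(g))\in U(\Q)\qquad\mbox{for all } g\in G,\ k\in\Z .
\end{equation}
Since $\sigma^k\varpi=\sum_j\binom kj(\sigma-1)^j\varpi$ is a sum of a bounded number of terms, there is
an integer $c\geq1$ such that all matrices (\ref{eq_denominators}) have entries in $c^{-1}\Z$.

Let $\widetilde N$ be the group generated by all elements of $U(\Q)$ with entries in $c^{-1}\Z$. Any
product of $n$ matrices $u-1$, $u\in U$, vanishes, so $\widetilde N$ has entries in $c^{-n}\Z$. Hence it
is discrete and contains the cocompact subgroup $G\cap R$ of $U(\R)$ with finite index. It is normalized
by $G$, so $G$ has finite index in $\widetilde G=G\widetilde N$.

Let $\Gamma$ be the group generated by the subgroups $\sigma^k(\varpi(G))$, $k\in\Z$. Then
$\sigma(\Gamma)=\Gamma$, and by (\ref{eq_denominators})
\[
\varpi(G)\leq\Gamma\leq\widetilde G\cap V_1\leq\varpi(\widetilde G).
\]
So $\Gamma$ contains $\varpi(G)$ with finite index and is finitely generated. Its finite index subgroup
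$\Gamma\cap St(v)$ therefore contains a characteristic subgroup $\Gamma_0$ of finite index in $\Gamma$. As
$\sigma(\Gamma_0)=\Gamma_0$, every $g\in\Gamma_0$ fixes all the words $v^k$, and $g|_{v^k}=\sigma^k(g)$.
This sequence is polynomial in $k$ and takes finitely many values, so it is constant. Finally, $\Gamma_0$
contains the image under $\varpi$ of a finite index subgroup of $G$, and thus spans $V_1$. Hence $\sigma$
is the identity on $V_1$.
\end{proof}

For a finite-state action we now know that $\phiL$ satisfies (J), so $\pi$ is defined. The last lemma
describes the images of the $p_x$.

\begin{lemma}\label{lem_digits}
Suppose that the action is finite-state.
\begin{itemize}
\item[(i)] Conjugation by $\ol{p_x}$ has finite order on $V_0$.
\item[(ii)] Suppose that all $\ol{p_x}$ lie in a finitely generated $\phi$-invariant group $A$ of central
units of $V_0$. Let $\varepsilon:A\to\R$ be a homomorphism whose kernel is the torsion subgroup. Then every
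$g\in G$ has a state $h=g|_v$ such that
\[
\phi^{-|v|}(\ol h)=\ol g\,z\quad\mbox{with } z\in A,\ \varepsilon(z)\geq0,
\]
and such that $\ol{p_{h'(x)}}^{\,-1}\,\ol{p_x}$ has finite order for every state $h'$ of $h$ and every
letter $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The maps $\phi_x$ act on $V/V_c\cong V_0$. Each is a composition of $\phi$, which has finite order
there, and two conjugations by elements of $G$, which preserve a lattice. So every $\phi_w$ has
determinant $\pm1$ on $V/V_c$. By Proposition~\ref{prop_J} it has finite order on $V/V_c$. The semigroup
generated by the $\phi_x$ on this space is therefore a torsion group. It contains $\phi^{-1}\phi_x$, which
is conjugation by $\ol{p_x}$.

(ii) Put $z(v)=\ol g^{\,-1}\phi^{-|v|}(\ol{g|_v})$. Then $z(\emptyset)=1$ and
\[
z(vx)=z(v)\,\phi^{-|v|}\bigl(\ol{p_y}^{\,-1}\ol{p_x}\bigr),\qquad y=g|_v(x).
\]
So $z(v)\in A$, and $\varepsilon(z(v))$ is the average of the numbers $\varepsilon(z(vx))$. This function
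of $v$ takes finitely many values. Let $v$ be a word at which it is maximal. The maximum is non-negative,
and the function is constant on $vX^*$. Hence $h=g|_v$ has the required properties.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm_nilp}]
Condition (J) holds by Proposition~\ref{prop_J}. Conjugation by $\ol{p_x}$ is unipotent, and it has finite
order by Lemma~\ref{lem_digits}(i). So $\ol{p_x}$ is central in $V_0$. The group $A$ generated by the
elements $\phi^i(\ol{p_x})$ is finitely generated, and it is torsion-free because it is unipotent.

Let $g\in G$, and take $h=g|_v$ from Lemma~\ref{lem_digits}(ii). Then $\ol{p_{h'(x)}}=\ol{p_x}$ for every
state $h'$ of $h$ and every letter $x$. Hence a state $h'$ of $h$ at a word of length $k$ satisfies
$\ol{h'}=\phi^k(\ol h)$. It follows that $\ol h\in K$, where $K=K(\ol G)$. In case (b) we know more: if
$y=h'(x_1)$, then $h'\in q_yH$ and $\ol{q_y}=\ol{q_{x_1}}=1$. So $\phi^k(\ol h)\in\ol H$ for all $k$, and
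we may take $K=K(\ol H)$. In either case $\ol g\,z=\phi^{-|v|}(\ol h)\in K$. The central element $z$ then
lies in $\ol G$, and $\ol g\in K\,Z(\ol G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
If (c) holds, then $\pi$ is trivial on $L$, so $p_x\in 1+I$ and all states have trivial image.
Lemma~\ref{lem_bounded} gives (a), and (a) implies (b).

Assume (b). We may suppose that $G$ is non-trivial, and then $H\neq G$ because the core is trivial. By
Proposition~\ref{prop_J}, $\phiL$ satisfies (J). Fix a coset $qH\neq H$. Each of its elements $g$ belongs
to some digit set, so conjugation by $\ol g$ has finite order on $V_0$ by Lemma~\ref{lem_digits}(i). The
finite orders of rational matrices of a given size are bounded, and $qH$ is Zariski dense in $L$. Hence
$L$ acts on $V_0$ by conjugation through a connected group of finite exponent, that is, trivially. Thus
$V_0$ is commutative.

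Suppose that the finitely generated abelian group $\ol G$ is infinite. Then so is $\ol H$, and we can
choose the digits so that $\ol{q_y}^{\,-1}\ol{q_x}$ has infinite order for all $x\neq y$. Apply
Lemma~\ref{lem_digits}(ii) with the group $A$ generated by the subgroups $\phi^i(\ol G)$. It gives for
each $g\in G$ a state $h$ all of whose states fix every letter. By faithfulness $h=e$. Then $z=\ol
g^{\,-1}$, so $\varepsilon(\ol g)\leq0$ for all $g\in G$. Hence $\varepsilon$ vanishes on $\ol G$, and
$\ol G$ is finite, a contradiction.

So $\ol G$ is finite. As $L$ is connected, $\pi$ is trivial on $L$ and vanishes on $\srL$. This is (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_grading}]
Clearly (b) implies (a). Assume (a), and let $\phi$ be the virtual endomorphism of the action. By
Theorem~\ref{thm_nilp}, $\phiL$ satisfies (J). Let $N$ be the norm of the number field generated by its
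eigenvalues. The function $-\log|N(\lambda)|$ is a Galois invariant homomorphism on the multiplicative
group generated by the eigenvalues. It vanishes on roots of unity and is positive on the other
eigenvalues, all of whose conjugates have modulus less than $1$. Its image is a finitely generated
subgroup of $\R$. By rational approximation, this subgroup has a homomorphism to $\Z$ that is positive on
the finitely many positive values just mentioned. The composition assigns a degree to each eigenvalue. The
sums $\srL_i$ of the generalized eigenspaces of degree $i$ form a rational non-negative grading, and
$\phiL$ has finite order on $\srL_0$. If $\srL_0$ met the center non-trivially, the exponential of the
intersection would meet $H$ in a lattice $Z$. The intersection of the finitely many groups $\phi^k(Z)$
would be a non-trivial subgroup of the core. This proves (c).

Assume (c), and let $\delta_k$ be the automorphism of $L$ that acts on $\srL_i$ as multiplication by
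$k^i$. For $g\in G$, the Mal'cev coordinates of $\delta_k(g)$ are rational polynomials in $k$ that take
integer values at $k=1$. They are therefore integers for all $k$ congruent to $1$ modulo a suitable
number. As $G$ is finitely generated, $\delta_k(G)\leq G$ for some $k>1$. The virtual endomorphism
$\phi=\delta_k^{-1}:\delta_k(G)\to G$ is surjective and satisfies (J). It contracts the center of $L$. A
non-trivial core would contain a central element $z\neq e$ with $\phi^j(z)\in G$ for all $j$ and
$\phi^j(z)\to e$, which is impossible. Theorem~\ref{thm_linear} now gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm_lattice}}

Suppose that $G$ has a faithful finite-state action as in (a) or (b). In particular, $G$ is residually
finite. We first find a $G$-invariant set $X'\subset X$ and elements $b_x\in\Aut(\fs)$, $x\in X'$, that
satisfy (\ref{eq_bx}), such that for $x\notin X'$ the homomorphism $g\mapsto g|_x$ has finite image on
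$St(x)$. In case (a) take $X'=X$ and $b_x=\rho(q_x)\,t\,\rho(h_x)$.

In case (b) let $X'$ be the set of letters for which this image is infinite. If $h$ fixes $x$ and
$y=g(x)$, then
\begin{equation}\label{eq_conj}
(ghg^{-1})|_y=g|_x\ h|_x\ (g|_x)^{-1},
\end{equation}
so $X'$ is invariant. Let $x\in X'$. The map $\rho$ is injective on a subgroup of finite index, so (R)
provides $b_x\in\Aut(\fs)$ such that $\rho(h|_x)=b_x^{-1}\rho(h)b_x$ for all $h$ in a subgroup of finite
index in $St(x)$. By (\ref{eq_conj}), the elements $b_y^{-1}\rho(g)b_x$ and $\rho(g|_x)$ act in the same
way by conjugation on some lattice. Lattices have trivial centralizer in $\Aut(\fs)$ by the Borel density
theorem, and (\ref{eq_bx}) follows.

Let $\Lambda$ be the group generated by $\rho(G)$ and the $b_x$. It contains $\rho(G)$ with finite index:
if $X'$ is non-empty, this is Proposition~\ref{prop_semisimple} for the subtree of words over $X'$. Choose
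a normal subgroup $M$ of finite index in $G$ that meets $\ker\rho$ trivially, fixes every letter, and has
trivial states at all letters outside $X'$. Choose a normal subgroup $\Lambda_0$ of finite index in
$\Lambda$ that is contained in $\rho(M)$, and put $M_0=M\cap\rho^{-1}(\Lambda_0)$. Then
$\rho^{-1}(\Lambda_0)=M_0\times\ker\rho$.

Let $r=|\ker\rho|$, and let $M_1$ be generated by the $r$-th powers of the elements of $M_0$. For $g\in
M_0$ and $x\in X'$ we have $\rho(g|_x)=b_x^{-1}\rho(g)b_x\in\Lambda_0$. So $g|_x\in M_0\times\ker\rho$,
and $g^r|_x=(g|_x)^r\in M_1$. Thus $M_1$ fixes every letter and is closed under taking states, which means
that it acts trivially on $X^*$. But $M_1$ is non-trivial, since the Zariski dense group $\rho(M_0)$ does
not have finite exponent. This contradicts faithfulness.\qed

\section{Examples}\label{Section_Examples}

The first example shows that (J) is not sufficient in Theorem~\ref{thm_nilp}(a). Let $G$ be the free
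nilpotent group of class $3$ on $a,b,c$ modulo the central elements $[a,b,a]$ and $[a,b,b]$. Its Mal'cev
completion has the automorphism
\[
\phi(a)=b^2,\qquad\phi(b)=a^{1/2},\qquad\phi(c)=c^{1/2},
\]
which we restrict to $H=G\cap\phi^{-1}(G)$. The square of $\phi$ fixes $a$ and $b$ and sends $c$ to
$c^{1/4}$. So (J) holds, and $\ol G=\langle a,b\rangle$ is the Heisenberg group. No non-trivial element of
the completion of $\ol G$ commutes with $c$. Hence the center of $G$ is contracted and the core is
trivial. The exponent sum of $b$ is even on $K(\ol G)$ and zero on $Z(\ol G)$, so $K(\ol G)Z(\ol
G)\neq\ol G$. No action with virtual endomorphism $\phi$ is finite-state.

The two parts of Theorem~\ref{thm_nilp} are different. Let $G$ be the group of upper unitriangular
$4\times4$ integer matrices, and let $H$ be defined by requiring the entries $g_{12},g_{14},g_{24},g_{34}$
to be even. Let $\phi$ halve the entries $g_{14},g_{24},g_{34}$. The core is trivial, (J) holds, and
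$\phi$ is the identity on the Heisenberg group $\ol G$ formed by the upper left $3\times3$ blocks. Thus
$K(\ol G)=\ol G$, while $K(\ol H)=\ol H$ is a proper subgroup containing $Z(\ol G)$. So there is a
finite-state action with virtual endomorphism $\phi$, but none of the actions $(G,\phi,D)$ is
finite-state.

Finally, let $\omega=(1+\sqrt5)/2$, and let $G$ be the polycyclic group of affine maps
$u\mapsto\omega^{10k}u+b$ of $\Q(\omega)$, where $k\in\Z$ and $b\in\Z[\omega]$. It is a Zariski connected
subgroup of $GL_3(\Z)$. Let $H$ be the subgroup of index $4$ defined by $b\in2\Z[\omega]$. For every
$j\in\Z$, dividing $b$ by $2\omega^j$ gives a surjective linear virtual endomorphism of $G$ with domain
$H$ and trivial core. The eigenvalues of its differential have moduli $1$, $\omega^{j}/2$ and
$\omega^{-j}/2$. By Theorem~\ref{thm_linear}, it admits a finite-state action if and only if $|j|\leq1$.
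By Theorem~\ref{thm_all}, in each of these three cases it also admits a digit set whose action is not
finite-state.

\begin{thebibliography}{99}

\bibitem{Bau} O.~Baues, Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups,
\textit{Topology} 43 (2004), 903--924.

\bibitem{BS} A.~Berlatto, S.~Sidki, Virtual endomorphisms of nilpotent groups, \textit{Groups Geom. Dyn.}
1 (2007), 21--46.

\bibitem{BK} I.~V.~Bondarenko, R.~V.~Kravchenko, Finite-state self-similar actions of nilpotent groups,
arXiv:1105.4969.

\bibitem{Bor} A.~Borel, \textit{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BrS} A.~M.~Brunner, S.~Sidki, The generation of $GL(n,\Z)$ by finite state automata,
\textit{Internat. J. Algebra Comput.} 8 (1998), 127--139.

\bibitem{Cor} Y.~Cornulier, Gradings on Lie algebras, systolic growth, and cohopfian properties of
nilpotent groups, \textit{Bull. Soc. Math. France} 144 (2016), 693--744.

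\bibitem{Der} J.~Der\'e, Gradings on Lie algebras with applications to infra-nilmanifolds, \textit{Groups
Geom. Dyn.} 11 (2017), 105--120.

\bibitem{GM} Y.~Glasner, S.~Mozes, Automata and square complexes, \textit{Geom. Dedicata} 111 (2005),
43--64.

\bibitem{Kap} M.~Kapovich, Arithmetic aspects of self-similar groups, arXiv:0809.0323.

\bibitem{Mar} G.~A.~Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mat} O.~Mathieu, Which nilpotent groups are self-similar?, arXiv:2101.11291.

\bibitem{Nek} V.~Nekrashevych, \textit{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc.,
2005.

\bibitem{NS} V.~Nekrashevych, S.~Sidki, Automorphisms of the binary tree: state-closed subgroups and
dynamics of $1/2$-endomorphisms, in \textit{Groups: topological, combinatorial and arithmetic aspects},
London Math. Soc. Lecture Note Ser. 311, 2004, 375--404.

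\bibitem{Pra} G.~Prasad, Discrete subgroups isomorphic to lattices in semisimple Lie groups, \textit{Amer.
J. Math.} 98 (1976), 241--261.

\bibitem{Rag} M.~S.~Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Zim} R.~J.~Zimmer, \textit{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
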